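# The Yablonovitch limit as a sharp bound on the absorption by a lossy inclusion of any shape and size

Claude

*Autonomous unpublished manuscript*

## Abstract

Ray optics predicts that the orientationally averaged absorption cross section of a body with refractive index $n$, absorption coefficient $\alpha$ and volume $V$ is at most $n^2\alpha V$. For a textured film on a mirror this is Yablonovitch's $4n^2$ limit. Waves can violate it at any one frequency. Here we prove from the full Maxwell equations that it holds, with exactly the ray optics constant, for inclusions of every shape, size and loss, once it is averaged over frequency with a weight from an explicit class. The constant is optimal. Unlike the known shape-independent bounds at a single frequency, the bound does not deteriorate as the loss tends to zero. We obtain bounds for arbitrary frequency bands, bounds at a fixed frequency for clouds of particles with a power law size distribution, and the $4n^2$ limit for periodically textured films, with or without a mirror. The bounds for inclusions also apply to acoustics. The proof shows that raising the permittivity of the surroundings to match that of the inclusion can only increase a smoothed density of states inside it.

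## 1. Introduction

This paper concerns the power that a lossy inclusion absorbs from a plane wave. The inclusion occupies a bounded measurable set $\Omega\subset\mathbb R^3$ of positive volume $|\Omega|$. It may be disconnected, porous or finely textured, and its size relative to the wavelength is unrestricted. The surrounding medium has permittivity 1 and wavenumber $k$, and the inclusion has permittivity

$$\epsilon=n^2+i\epsilon'',\qquad n\ge1,\quad \epsilon''>0 .$$

For an incident wave of unit amplitude the absorption cross section is $\sigma=k\epsilon''\int_\Omega|E|^2dx$. Let $\langle\cdot\rangle$ denote the average over incident directions and polarizations, or equivalently over orientations of the inclusion. The quantity we wish to bound is the enhancement factor

$$F(k)=\frac{\langle\sigma\rangle}{k\epsilon''|\Omega|}=\frac1{|\Omega|}\Big\langle\int_\Omega|E|^2dx\Big\rangle . \tag{1.1}$$

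When the inclusion is very small, $F$ is determined by the imaginary part of the average polarizability. As Milton explains in [1], the Bergman–Milton bounds for composites [2, 3] then give shape-independent bounds (see also [4, 5]). For the materials considered here one has $F\le1$ in that regime. For inclusions of any size, Miller et al. [6] proved that

$$F\le|\epsilon-1|^2/(\epsilon'')^2 . \tag{1.2}$$

This diverges as the loss tends to zero, as does the bound on the backscattering amplitude that Milton derives in [1] from a minimization principle. Later bounds take radiation damping into account [7, 8, 9], but they depend on a prescribed region enclosing the inclusion. Purcell's sum rule [10] controls the frequency integral of the extinction, but gives a bound on absorption that does not shrink with the loss. See [11] for a recent survey.

Ray optics suggests something far stronger. Let $\alpha=k\epsilon''/n$, which for weak loss is the bulk absorption coefficient. Yablonovitch's argument [12] gives $\langle\sigma\rangle\le n^2\alpha|\Omega|$, that is,

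$$F\le n . \tag{1.3}$$

For a film of mean thickness $d$ on a mirror, it says that at most a fraction $4n^2\alpha d$ of diffuse incident light is absorbed. When $\epsilon=12+0.01i$, the right hand side of (1.2) is about $10^6$, while that of (1.3) is about $3.5$.

Of course (1.3) is false at a fixed frequency, as the Mie resonances of a weakly absorbing sphere show. The question has been whether a suitable shape can beat it for broadband illumination from all directions. Wave treatments of light trapping [13, 14, 15, 16, 17] bound the absorption in terms of a density of states or of resonances. That density is then computed for a particular structure, or is given its bulk value, in which case (1.3) is recovered. Optimized textures are observed to fall back to the ray optics value after averaging over angle and frequency [16]. To our knowledge no proof for arbitrary shapes has been given, because nothing was known to prevent the density of states from exceeding its bulk value.

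Our main result is the following.

*Let $n\ge1$ be fixed, and let $\epsilon''>0$ be any measurable function of $k$. Then for every inclusion $\Omega$ and every $k_0>0$,*

$$\int_0^{k_0}F(k)\,(k_0^2-k^2)^2\,dk\;\le\;n\int_0^{k_0}(k_0^2-k^2)^2\,dk . \tag{1.4}$$

*For no $n\ge 1$ can the constant $n$ be replaced by a smaller one.*

Superposing these weights gives the same inequality for Gaussian, exponential, Lorentzian and power law weights. For an arbitrary band $[k_1,k_2]$ we deduce that

$$\frac1{\ln(k_2/k_1)}\int_{k_1}^{k_2}F(k)\frac{dk}{k}\;\le\;n\left(1+\frac{2.04}{\ln(k_2/k_1)}\right), \tag{1.5}$$

so the ray optics limit is a true bound as the band becomes wide.

Holding $n$ fixed is compatible with causality: a dielectric with constant conductivity is an example. Moreover $F$ depends on size and wavenumber only through their product. So (1.4) can also be read as an average over particle sizes at one frequency, and then the dispersion of the material is irrelevant.

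The proof has two parts. In Sections 3 and 4 we bound the density of states in a lossless inclusion by its bulk value. This is an analog, for penetrable bodies, of the Berezin–Li–Yau inequality [18, 19]. Related inequalities for perturbations of the continuous spectrum of the Laplacian are given in [20]. In Section 5 we bound the absorption of the lossy inclusion by the density of states of the lossless one. This is a version, valid for any loss, of the relation used in [15, 16].

The matrix inequality of Section 3 was suggested by Heinävaara's work on traces of functions of two Hermitian matrices [21], although our proof does not use his theorem. Bounding a divided difference by an average of two derivatives, as we do, is a familiar device in trace inequalities [22].

## 2. Formulating the average absorption as a trace

Let $P$ denote multiplication by the indicator function of $\Omega$, let $\chi=\epsilon-1$, and let $K=\nabla\times$, taken with its maximal domain in $L^2$. With time dependence $e^{-i\omega t}$ the electric field satisfies

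$$K^*KE=k^2(1+\chi P)E . \tag{2.1}$$

The Fourier symbol of $K^*K$ is $|\xi|^2\Pi(\xi)$, where $\Pi(\xi)$ is the projection onto the $r=2$ transverse polarizations.

Two acoustic problems have the same form, with a projection of rank $r=1$. If only the bulk modulus varies, then $K=\nabla$, $E$ is the pressure and $\epsilon=\kappa_0/\kappa_1$. If only the density varies, then $K=\nabla\cdot$, $E$ is the velocity and $\epsilon=\rho_1/\rho_0$. Sections 2–7 treat all three problems at once.

For $\operatorname{Im}\zeta>0$ define, on $L^2(\Omega)$,

$$A(\zeta)=\zeta P(K^*K-\zeta)^{-1}P . \tag{2.2}$$

This is the restriction to $\Omega$ of the multiplier $-(1-\Pi)+\zeta\Pi/(|\xi|^2-\zeta)$. We write $\operatorname{Im}A=(A-A^*)/2i$. Since

$$\operatorname{Im}\frac{\zeta}{\lambda-\zeta}=\frac{\lambda\operatorname{Im}\zeta}{|\lambda-\zeta|^2}\ge0\qquad\text{for }\lambda\ge0, \tag{2.3}$$

we have $\operatorname{Im}A\ge0$.

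As $\Omega$ is bounded, the transform $\hat u(\xi)=\int_\Omega e^{-i\xi\cdot x}u\,dx$ and its derivatives are bounded by multiples of $\|u\|$. The Plemelj formula therefore shows that $A(\zeta)$ extends continuously in norm to $\zeta=k^2>0$, where it is $k^2$ times the outgoing Green's operator. It also shows that $S=\operatorname{Im}A(k^2)$ satisfies

$$(u,Su)=\frac{k^3}{16\pi^2}\int_{|m|=1}|\Pi(m)\hat u(km)|^2\,dm=\frac{rk^3}{4\pi}\big\langle|(E^a,u)|^2\big\rangle, \tag{2.4}$$

where $E^a$ runs over the incident plane waves of unit amplitude.

The field in the inclusion solves $E=E^a+\chi A(k^2)E$. The imaginary part of $\chi^{-1}-A$ is at most $-\epsilon''/|\chi|^2$. Hence

$$R(\zeta)=(1-\chi A(\zeta))^{-1}$$

exists, has norm at most $|\chi|/\epsilon''$, and is continuous in norm up to $\zeta=k^2$. The norm bound is just (1.2). Since $E=RE^a$, equation (2.4) gives

$$\operatorname{Tr}(RSR^*)=\frac{rk^3}{4\pi}\,|\Omega|\,F(k). \tag{2.5}$$

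## 3. A monotonicity inequality for matrices

Fix $\Lambda=k_0^2$, write $s_+=\max(s,0)$, and for $\lambda>0$ let

$$g(\lambda)=(\Lambda/\lambda-1)_+^2 . \tag{3.1}$$

We show that *if $X$ and $Y$ are positive semidefinite matrices with $X+Y$ positive definite, then*

$$T(t)=\operatorname{Tr}\big[X\,g(X+tY)\big] \tag{3.2}$$

*is nonincreasing for $t>0$.* This does not follow from $g$ being decreasing, since $g$ is not operator monotone. What matters is that the matrices $X$ and $Y$ add up to the argument of $g$.

Fix $t$ and work in an orthonormal eigenbasis of $Z=X+tY$, with eigenvalues $\lambda_i>0$. The function $g$ is continuously differentiable, so the Daleckii–Krein formula ([23], Theorem V.3.3) gives

$$T'(t)=\sum_{i,j}X_{ji}Y_{ij}\,\frac{g(\lambda_i)-g(\lambda_j)}{\lambda_i-\lambda_j}, \tag{3.3}$$

where the quotient means $g'(\lambda_i)$ when $\lambda_i=\lambda_j$. Put $p=Z^{-1/2}XZ^{-1/2}$. Then $0\le p\le1$, and

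$$X_{ij}=\sqrt{\lambda_i\lambda_j}\,p_{ij},\qquad tY_{ij}=\sqrt{\lambda_i\lambda_j}\,(\delta_{ij}-p_{ij}). \tag{3.4}$$

Now use the variable $u=1/\lambda$. The derivative of $g$ with respect to $u$ is

$$h(u)=2\Lambda(\Lambda u-1)_+ ,$$

which is nonnegative and convex. Let $h_i=h(u_i)$, and let $h_{ij}$ be the mean of $h$ over the interval between $u_i$ and $u_j$, with $h_{ij}=h_i$ if $u_i=u_j$. Since $(\lambda_i-\lambda_j)/(\lambda_i\lambda_j)=u_j-u_i$, the quotient in (3.3), multiplied by $\lambda_i\lambda_j$, equals $-h_{ij}$. Therefore

$$tT'(t)=\sum_{i,j}|p_{ij}|^2h_{ij}-\sum_ip_{ii}h_i . \tag{3.5}$$

Convexity gives $h_{ij}\le(h_i+h_j)/2$. Using $p^2\le p$ and $h\ge0$, we obtain

$$tT'(t)\le\sum_i\big[(p^2)_{ii}-p_{ii}\big]h_i\le0, \tag{3.6}$$

as claimed.

The convexity of $h$ cannot be dispensed with. If $p$ is the $2\times2$ matrix with all entries $1/2$, the right hand side of (3.5) equals $\frac12[h_{12}-(h_1+h_2)/2]$. This is what dictates the weight in (1.4).

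## 4. Bounds on the density of states inside a lossless inclusion

Remove the loss, leaving the permittivity $\epsilon_*=1+(n^2-1)P$, and set

$$B=K\epsilon_*^{-1/2},\qquad M=B^*B .$$

The nonnegative self-adjoint operator $M$ acts on $\epsilon_*^{1/2}E$, and its spectral parameter is $\lambda=k^2$. For Borel sets $I\subset(0,\infty)$ define

$$N(I)=\operatorname{Tr}\big[P\,1_I(M)\,P\big]. \tag{4.1}$$

This measure counts the modes, each weighted by the fraction of $\int\epsilon_*|E|^2dx$ that lies in the inclusion. The static fields, which form the null space of $M$, are left out. Accordingly we let

$$\phi(\lambda)=\lambda g(\lambda)=\frac{(\Lambda-\lambda)_+^2}{\lambda}\quad\text{for }\lambda>0,\qquad \phi(0)=0 .$$

To apply Section 3 we need matrices. Take a cube of side $L$, centered at the origin and containing $\Omega$. Consider the fields that vanish outside the cube and that inside it are trigonometric polynomials with wavevectors $\xi\in(2\pi/L)\mathbb Z^3$, $|\xi|\le L$. Let $K_L$ act on these fields through the symbol of $K$, and let it vanish on their orthogonal complement. Thus $K_L$ has finite rank.

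We now let the surrounding medium have permittivity $1/t$, and put

$$B_{L,t}=K_L\big[n^{-2}P+t(1-P)\big]^{1/2},\qquad X=n^{-2}K_LPK_L^*,\qquad Y=K_L(1-P)K_L^* . \tag{4.2}$$

On the range of $K_L$ the matrices $X$ and $Y$ are positive semidefinite and their sum is positive definite. Also $B_{L,t}B_{L,t}^*=X+tY$ and $B_{L,t}PB_{L,t}^*=X$. The singular value decomposition shows that

$$\phi(B_{L,t}^*B_{L,t})=B_{L,t}^*\,g(X+tY)\,B_{L,t},$$

and hence

$$\operatorname{Tr}\big[P\phi(B_{L,t}^*B_{L,t})P\big]=\operatorname{Tr}\big[Xg(X+tY)\big]. \tag{4.3}$$

The actual surroundings correspond to $t=1$, and we write $M_L=B_{L,1}^*B_{L,1}$. By Section 3, the trace (4.3) can only increase if $t$ is lowered to $n^{-2}$. At that value the medium is homogeneous and the eigenvectors are plane waves. Each has a fraction $|\Omega|/L^3$ of its squared norm in $\Omega$. So

$$\operatorname{Tr}\big[P\phi(M_L)P\big]\le\frac{r|\Omega|}{L^3}\sum_{\xi\ne0}\phi(|\xi|^2/n^2). \tag{4.4}$$

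As $L\to\infty$ the Riemann sum converges to the corresponding integral, since $\phi$ has compact support and the singularity $|\xi|^{-2}$ is integrable. We show in Appendix A that the lower limit of the left hand side is at least $\operatorname{Tr}[P\phi(M)P]$. Consequently

$$\int\phi\,dN\;\le\;r|\Omega|\int\phi(|\xi|^2/n^2)\frac{d\xi}{(2\pi)^3}\;=\;\frac{rn^3|\Omega|}{2\pi^2}\int_0^{k_0}(k_0^2-k^2)^2dk . \tag{4.5}$$

The right hand side is the value for a region $\Omega$ inside the bulk material. Since $\Lambda$ is arbitrary, (4.5) also shows that $N$ is finite on bounded sets. We write $N'$ for the density of its absolutely continuous part.

## 5. The link between the power absorbed and the density of states

For a rough inclusion the lossless scattering problem need not be well behaved at real frequencies. We therefore make the comparison at $\zeta=k^2+i\delta$ with $\delta>0$, holding $\epsilon''$ at its value for the wavenumber $k$. Let $\chi_*=n^2-1$ and

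$$A_*(\zeta)=\zeta P(K^*K-\zeta\epsilon_*)^{-1}P=n^{-2}\zeta P(M-\zeta)^{-1}P . \tag{5.1}$$

The resolvent identity reads $A_*=A+\chi_*AA_*=A+\chi_*A_*A$. So $R_*=1+\chi_*A_*$ is the inverse of $1-\chi_*A$, and $A_*=R_*A$. As $\chi_*$ is real, it follows that

$$\operatorname{Im}A_*=R_*(\operatorname{Im}A)R_*^*\ge0 . \tag{5.2}$$

We also have the factorization $1-\chi A=(1-\chi_*A)(1-i\epsilon''A_*)$. The last factor has real part $1+\epsilon''\operatorname{Im}A_*\ge1$, so its inverse $C$ exists and is a contraction. Thus $R=CR_*$, and

$$R(\operatorname{Im}A)R^*=C(\operatorname{Im}A_*)C^*,\qquad\|C\|\le1 . \tag{5.3}$$

In physical terms, adding loss can only reduce the field in the inclusion.

By (2.3) and (5.1),

$$\operatorname{Im}A_*=n^{-2}P\,\frac{\delta M}{(M-k^2)^2+\delta^2}\,P .$$

Suppose $k<k_0$, and split this operator into the contributions from $M<2\Lambda$ and from $M\ge2\Lambda$. The second has norm at most $2\delta/\Lambda$. So for any orthogonal projection $Q$ of finite rank, (5.3) gives

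$$\operatorname{Tr}\big[QR(\operatorname{Im}A)R^*Q\big]\le\frac1{n^2}\int_{(0,2\Lambda)}\frac{\delta\,\lambda\,dN(\lambda)}{(\lambda-k^2)^2+\delta^2}+\frac{2\delta}{\Lambda}\operatorname{rank}Q . \tag{5.4}$$

Let $\delta\to0$. The left hand side tends to $\operatorname{Tr}[QRSR^*Q]$. The integral is a Poisson integral of a finite measure, so by Fatou's theorem it tends to $\pi k^2N'(k^2)$ for almost every $k$. The exceptional set does not depend on $Q$ or $\epsilon''$. Letting $Q$ increase to the identity, we get

$$\operatorname{Tr}(RSR^*)\le\pi k^2N'(k^2)/n^2 . \tag{5.5}$$

By (2.5) this says that, for almost every $k$,

$$F(k)\le F_*(k)\equiv\frac{4\pi^2N'(k^2)}{rn^2k|\Omega|}. \tag{5.6}$$

For any weight $w\ge0$, the substitution $\lambda=k^2$ gives

$$\int_0^\infty w(k)F_*(k)\,dk=\frac{2\pi^2}{rn^2|\Omega|}\int_0^\infty\frac{w(\sqrt\lambda)}{\lambda}N'(\lambda)\,d\lambda . \tag{5.7}$$

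With $w=(k_0^2-k^2)_+^2$, the last integral is at most $\int\phi\,dN$. Combining (4.5), (5.6) and (5.7) proves the bound (1.4).

## 6. Optimality of the bound

Let $\Omega$ be open, with a boundary of measure zero and with $\mathbb R^3\setminus\overline\Omega$ connected. A ball will do. Let $F_\ell$ be the enhancement factor of the dilated inclusion $\ell\Omega$, with $\epsilon''$ independent of $k$. We show that for every continuous weight $w\ge0$,

$$\liminf_{\ell\to\infty}\;\liminf_{\epsilon''\to0}\int_0^\infty wF_\ell\,dk\;\ge\;n\int_0^\infty w\,dk . \tag{6.1}$$

So (1.4) is asymptotically attained, and no such weight admits a constant smaller than $n$. By monotone approximation we may assume that $w$ has compact support in $(0,\infty)$.

First fix the inclusion. The operator $1-\chi_*A(k^2)$ is a compact perturbation of $1+\chi_*P(1-\Pi)P\ge1$, so it is invertible provided it is injective. Suppose that $u=\chi_*A(k^2)u$. If $\chi_*=0$ then $u=0$. Otherwise, taking imaginary parts gives $(u,Su)=0$. By (2.4), the outgoing field $E$ radiated by the polarization $\chi_*u$ then has zero far field. By Rellich's lemma [24] and analyticity, $E$ vanishes outside $\overline\Omega$, while $E=u$ in $\Omega$. Therefore $E$ has compact support and satisfies $(K^*K-k^2n^2)E=0$ in all of $\mathbb R^3$. Taking Fourier transforms shows that $E=0$.

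It follows that $R_*$ and $A_*$ extend continuously in norm to the positive real axis. Apply the Stieltjes inversion formula to each diagonal matrix element of (5.1), in an orthonormal basis of $L^2(\Omega)$, and sum. Using (5.2), we find that $N$ is absolutely continuous and that

$$\pi k^2N'(k^2)/n^2=\operatorname{Tr}(R_*SR_*^*).$$

Moreover $R\to R_*$ in norm as $\epsilon''\to0$, so $F\to F_*$. Put $\psi(\lambda)=w(\sqrt\lambda)/\lambda$. Fatou's lemma and (5.7) give

$$\liminf_{\epsilon''\to0}\int wF\,dk\ge\frac{2\pi^2}{rn^2|\Omega|}\operatorname{Tr}\big[P\psi(M)P\big]. \tag{6.2}$$

Now dilate, and write $P^{(\ell)}$ and $M^{(\ell)}$ for the operators belonging to $\ell\Omega$. Let $Q_y$ be multiplication by the indicator function of the unit cube centered at $y$. Since $\int Q_y\,dy=1$,

$$\operatorname{Tr}\big[P^{(\ell)}\psi(M^{(\ell)})P^{(\ell)}\big]\ge\ell^3\int_\Omega\operatorname{Tr}\big[Q_{\ell y}P^{(\ell)}\psi(M^{(\ell)})P^{(\ell)}Q_{\ell y}\big]\,dy . \tag{6.3}$$

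For fixed $y\in\Omega$, move the origin to $\ell y$. The translated inclusion eventually contains any given compact set. By Appendix A, the lower limit of the integrand in (6.3) is therefore at least

$$\operatorname{Tr}\big[Q_0\,\psi(K^*K/n^2)\,Q_0\big]=\frac{rn^3}{2\pi^2}\int_0^\infty w\,dk .$$

One more application of Fatou's lemma, together with (6.2), proves (6.1).

The order of the limits matters. The loss must be so weak that even the whispering gallery modes are filled with radiation.

## 7. Bounds for frequency bands and for clouds of particles

Call a weight *admissible* if it has the form

$$w(k)=\int(\Lambda-k^2)_+^2\,d\nu(\Lambda)$$

for some positive measure $\nu$ on $(0,\infty)$. Integrating (1.4) against $\nu$ gives

$$\int_0^\infty wF\,dk\le n\int_0^\infty w\,dk\qquad\text{for every admissible }w. \tag{7.1}$$

Regard $w$ as a function of $\lambda=k^2$. By Taylor's formula, it is admissible if it is continuously differentiable, has a piecewise continuous nonincreasing second derivative, and vanishes at infinity together with both derivatives. One takes $d\nu=-\frac12dw''$. In particular, every completely monotone function of $k^2$ that vanishes at infinity is admissible. Examples are $e^{-k^2/k_0^2}$, $1/(k^2+k_0^2)$, and $k^{-\beta}e^{-k/k_0}$ with $0\le\beta<1$.

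Since $F\ge0$, any other weight can be handled through an admissible majorant. For instance, $(5-k^2/k_2^2)_+^2/16$ is at least 1 for $k\le k_2$. This gives

$$\frac1{k_2}\int_0^{k_2}F\,dk\le\frac{5\sqrt5}{6}\,n<1.87\,n . \tag{7.2}$$

For the band $[k_1,k_2]$, put $\lambda_j=k_j^2$ and take

$$w=\begin{cases}\lambda_1^{-1/2}\big[1+\tfrac12(1-\lambda/\lambda_1)+\tfrac38(1-\lambda/\lambda_1)^2\big],&\lambda<\lambda_1,\\ \lambda^{-1/2},&\lambda_1\le\lambda\le\lambda_2,\\ \tfrac1{16}\lambda_2^{-1/2}(5-\lambda/\lambda_2)_+^2,&\lambda>\lambda_2 .\end{cases} \tag{7.3}$$

The pieces join with continuous first derivatives. The second derivative is constant below $\lambda_1$ and decreases on the band. It drops from $\frac34\lambda_2^{-5/2}$ to $\frac18\lambda_2^{-5/2}$ at $\lambda_2$, and to zero at $5\lambda_2$. So $w$ is admissible. The integrals of the three pieces with respect to $k$ are $23/15$, $\ln(k_2/k_1)$ and $5\sqrt5/6-41/30$. Hence

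$$\int_{k_1}^{k_2}F\,\frac{dk}{k}\le n\left[\ln\frac{k_2}{k_1}+\frac{1+5\sqrt5}{6}\right], \tag{7.4}$$

which implies (1.5).

Now fix the frequency, and let $\epsilon$ be the permittivity at that frequency, with $\operatorname{Re}\epsilon\ge1$. Consider a dilute cloud of randomly oriented, independently absorbing copies $\ell\Omega$ of one shape, with number distribution $f(\ell)\,d\ell$. By scaling, the enhancement factor of $\ell\Omega$ is $F(k\ell)$, computed with this fixed $\epsilon$. If $\ell^3f(\ell)$ is an admissible and integrable function of $\ell$, then (7.1) gives

$$\frac{\text{total absorption cross section}}{\text{total volume of material}}=k\epsilon''\,\frac{\int\ell^3f(\ell)F(k\ell)\,d\ell}{\int\ell^3f(\ell)\,d\ell}\le k\,\sqrt{\operatorname{Re}\epsilon}\;\operatorname{Im}\epsilon . \tag{7.5}$$

This applies to $f=\ell^{-q}e^{-\ell/\ell_0}$ with $3\le q<4$, a range that includes the exponent $3.5$ used for interstellar dust [25]. It also applies to any mixture of shapes, each with such a distribution. For $q=4$ on a finite range of sizes one uses (7.4) instead.

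The bound (7.5) holds separately at each frequency where $\operatorname{Re}\epsilon\ge1$. It may therefore be integrated against a thermal or solar spectrum for a dispersive material. It is the counterpart, for clouds containing particles of all sizes, of the quasistatic limits on absorption by smoke discussed in [1, 4].

## 8. The $4n^2$ limit for textured films

Here we take $K=\nabla\times$. Let the material occupy a measurable set that is periodic in $(x_1,x_2)$ and bounded in $x_3$. The film may stand alone, or it may lie above a perfect mirror at $x_3=0$. Let $\Omega$ now be the part of the film in one period cell, let $a$ be the area of the cell, and let $d=|\Omega|/a$ be the mean thickness.

A wave arriving at an angle $\theta$ to the normal has a fraction $k\epsilon''\int_\Omega|E|^2dx/(a|\cos\theta|)$ of its power absorbed. Let $\mathcal A(k)$ be the absorbed fraction of diffuse unpolarized light, summed over the two faces if there is no mirror. Diffuse light gives the direction $m$ the weight $|\cos\theta|\,dm/\pi$. So

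$$\mathcal A=4k\epsilon''d\,F=4n\alpha d\,F,\qquad F=\frac1{4\pi|\Omega|}\int dm\int_\Omega|E|^2dx . \tag{8.1}$$

Here $m$ runs over the available incident directions and the two polarizations are averaged. We show that this $F$ satisfies (1.4) in both configurations. Equivalently, for every admissible weight,

$$\int_0^\infty w(k)\,\frac{\mathcal A(k)}{\alpha(k)\,d}\,dk\le4n^2\int_0^\infty w(k)\,dk . \tag{8.2}$$

Suppose first that there is no mirror. Fix a Bloch vector $q$ that is not in the reciprocal lattice, and let $K$ act on quasiperiodic fields that are square integrable over one infinite column. The wavevectors are now $\xi=(q+G,\xi_3)$, with $G$ in the reciprocal lattice.

Except at the discrete values $k=|q+G|$, the operator $A(\zeta)$ again has a limit in norm as $\zeta\to k^2$. In place of (2.4) we get

$$(u,S_qu)=\frac{k^2}{4a}\sum_{|q+G|<k}\;\sum_\pm\frac{|\Pi\hat u(q+G,\pm\gamma_G)|^2}{\gamma_G},\qquad\gamma_G=\sqrt{k^2-|q+G|^2}. \tag{8.3}$$

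Average over the Brillouin zone with the probability measure $a\,dq/(2\pi)^2$. Since $dq=k\gamma_G\,dm$, the average of $\operatorname{Tr}(R_qS_qR_q^*)$ is exactly the right hand side of (2.5), with $r=2$ and with $F$ as in (8.1).

The derivation of (5.5) holds for each $q$ without change, once the corresponding measure $N_q$ is bounded. To bound it, repeat Section 4 with the cube replaced by the portion $|x_3|<L/2$ of the column, taking $\xi_3\in(2\pi/L)\mathbb Z$. This gives

$$\int\phi\,dN_q\le\frac{2|\Omega|}{a}\sum_G\int\phi(|\xi|^2/n^2)\frac{d\xi_3}{2\pi}. \tag{8.4}$$

The average of the right hand side over $q$ is the right hand side of (4.5). So (1.4) follows as before.

When there is a mirror, reflect the film in it. Let $J=\operatorname{diag}(1,1,-1)$ and $(\mathcal RE)(x)=-JE(Jx)$. The fields satisfying the mirror condition are those of the doubled film with $\mathcal RE=E$. The operators $P$, $A$, $M$ and $M_L$ of the doubled film all commute with $\mathcal R$, so we may restrict the entire argument to that subspace.

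The projection of $E^a$ onto the subspace is half the sum of the incident and reflected waves, and norms over the doubled film are twice those over $\Omega$ when squared. So the average of $\operatorname{Tr}(R_qS_qR_q^*)$ over $q$ is again given by (2.5), with $F$ as in (8.1) and $m$ ranging over a hemisphere.

The only change is in the trace for the homogeneous medium, which now contains the projection $(1+\mathcal R)/2$. Since $\operatorname{Tr}[J\Pi(\xi)]=2\xi_3^2/|\xi|^2$, the bound in (4.5) is replaced by

$$2\int_\Omega dx\int\phi(|\xi|^2/n^2)\left[1-\frac{\xi_3^2}{|\xi|^2}\cos(2\xi_3x_3)\right]\frac{d\xi}{(2\pi)^3}. \tag{8.5}$$

It remains to check that the interference term can only lower this. Let $j_l$ denote the spherical Bessel functions, and put $U=2nk_0x_3$. Using $\int_0^1(1-s^2)^2\cos(vs)\,ds=8j_2(v)/v^2$ and $2j_2=j_0-3j_1'$, we find

$$\int\phi(|\xi|^2/n^2)\frac{\xi_3^2}{|\xi|^2}\cos(2\xi_3x_3)\,d\xi=\frac{32\pi n^3k_0^5}{U^3}\int_0^Uj_2(v)\,dv=\frac{16\pi n^3k_0^5}{U^3}\big[\operatorname{Si}(U)-3j_1(U)\big]. \tag{8.6}$$

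For $U\le\pi$ this is nonnegative because $j_2\ge0$ there. For $U\ge\pi$ we have $\operatorname{Si}(U)\ge\operatorname{Si}(2\pi)>1.41$, while $3|j_1(U)|\le3(U^{-1}+U^{-2})<1.26$. So (8.6) is nonnegative at every height above the mirror, and (8.2) is proved.

The band inequalities (7.2) and (7.4) therefore hold for films as well. If the diffuse light is confined to a cone of half angle $\theta_0$ about the normal, the absorbed fraction is at most $\mathcal A/\sin^2\theta_0$. This gives the familiar factor $4n^2/\sin^2\theta_0$.

## 9. Conclusion

For a single dielectric material, the Yablonovitch limit does not rest on ray optics, on random textures or on weak absorption. It follows from Maxwell's equations for every geometry once the frequency, or the particle size, is averaged with an admissible weight. Resonances can redistribute the absorption, but cannot raise these averages above the ray optics value.

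Several questions remain. We do not know whether the exponent 2 in (1.4) can be lowered. The example in Section 3 shows that this would need more than the matrix inequality used here. For sharply limited bands we recover the ray optics constant only as the band becomes wide, and we do not claim that the numerical constants in (7.2) and (7.4) are optimal. Optimality has been proved for inclusions, but not separately for films.

We have also not treated frequency averages in which $\operatorname{Re}\epsilon$ varies, materials with $\operatorname{Re}\epsilon<1$, or structures made of several materials. In the last case some further hypothesis is needed, since a thin absorber with a high index cladding can exceed the limit over a broad band [13, 14].

## Appendix A. Passing to the limit in the traces

The operator

$$D=\begin{pmatrix}0&B^*\\B&0\end{pmatrix}$$

is self-adjoint, and the first diagonal block of $D^2$ is $M$. Cutting off and mollifying shows that smooth compactly supported fields form a core for both $K$ and $K^*$. Hence the pairs $\Phi=(\epsilon_*^{1/2}u,v)$, with $u,v\in C_0^\infty$, form a core for $D$.

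Let $D_j$ be self-adjoint operators of the same block form, with corresponding operators $M_j$. Suppose that each such $\Phi$ lies in the domain of $D_j$ for large $j$, and that $D_j\Phi\to D\Phi$. Then

$$\big[(D_j\pm i)^{-1}-(D\pm i)^{-1}\big](D\pm i)\Phi=(D_j\pm i)^{-1}(D-D_j)\Phi\to0 .$$

The vectors $(D\pm i)\Phi$ are dense, so the resolvents converge strongly. Thus $\psi(M_j)\to\psi(M)$ strongly for every continuous $\psi$ of compact support ([26], Theorem VIII.20). If $\psi\ge0$ and $Q$ is any orthogonal projection, Fatou's lemma applied to the diagonal matrix elements gives

$$\operatorname{Tr}[Q\psi(M)Q]\le\liminf_j\operatorname{Tr}[Q\psi(M_j)Q]. \tag{A.1}$$

In Section 4 we use $B_{L,1}=K_L\epsilon_*^{-1/2}$. Once the cube contains the support of $u$, the field $K_Lu$ is the truncated Fourier series of $Ku$. So

$$\|K_Lu-Ku\|\le L^{-1}\|\nabla Ku\|,$$

and the same holds for $K_L^*v$. Hence (A.1) applies, with $Q=P$. Now choose continuous functions $\psi$, compactly supported in $(0,\infty)$, that increase to $\phi$. Since $\psi\le\phi$, monotone convergence yields

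$$\operatorname{Tr}[P\phi(M)P]\le\liminf_{L\to\infty}\operatorname{Tr}[P\phi(M_L)P],$$

as required. In Section 8 the same argument applies, with $u$ and $v$ smooth, quasiperiodic and of bounded support in $x_3$.

In Section 6 the limiting medium is homogeneous, with $\epsilon_*=n^2$. For large $\ell$ the translated inclusion contains the supports of $u$ and $v$, and then $D_\ell\Phi=D\Phi$. It also contains the unit cube, so (A.1) applies with $Q=Q_0$.
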